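# Killing spinors on 3-Sasakian 7-manifolds: short proofs of van Coevering's deformation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Coevering showed that an infinitesimal Einstein deformation of a 3-Sasakian 7-manifold can preserve exactly two, one or none of its three Killing spinors. He also showed that toric examples have genuine Einstein deformations with exactly two Killing spinors. We give short proofs of both theorems. For the first, the characters of the quaternion group replace the spinor computations. For the second, we deform the complex moment map equations explicitly and use an involution to make the linearized Einstein equation invertible.

## 1. The theorems

Let $(M,g)$ be a compact connected 3-Sasakian 7-manifold, with its natural spin structure. Let $Z$ be its twistor orbifold, the leaf space of one Reeb field, and put
$$d=\dim_{\mathbb C}H^1(Z,\Theta_Z).$$
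This cohomology group is denoted $H^1(\mathcal A^\bullet)$ in [vC1]. Let $N_\pm$ be the dimension of the space of Killing spinors with constant $\pm\frac12$. The following are the main results of [vC1], Theorems 2 and 3 there.

**Theorem A.** *If $d>0$, then $g$ has essential infinitesimal Einstein deformations whose spaces of preserved Killing spinors have dimension exactly $2$, $1$ and $0$. The hypothesis holds if $M$ is toric and $b_2(M)\ge2$.*

**Theorem B.** *Let $M$ be toric, with $k=b_2(M)\ge1$. There is an effective smooth family of Sasaki–Einstein metrics $g_t$ of fixed volume, parametrized by a neighbourhood of $0$ in $\mathbb C^{k-1}$, with $g_0=g$. For $t\ne0$ the metric $g_t$ is not 3-Sasakian and has $(N_+,N_-)=(2,0)$.*

*Toric* means that a 2-torus acts effectively by 3-Sasakian automorphisms. A family is *effective* if its derivative in a nonzero direction is never a Lie derivative of the metric. We do not assume that $M$ is simply connected.

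### Previous proofs

The proof of Theorem A in [vC1] uses a vanishing theorem for the contact line bundle of $Z$. It then makes separate Clifford algebra computations for the three cases.

The proof of Theorem B (see also [vC3]) combines four results:

- Kuranishi theory for the Reeb foliation;
- the computation of $H^1(Z,\Theta_Z)$ as a torus module [vC2];
- a deformation theorem for Sasaki-extremal metrics [vC3];
- the rigidity of 3-Sasakian structures [PP].

Tipler and van Coevering [TvC] gave a second proof of the existence of the family, using polystability and the same cohomology computation. I know of no other proofs.

### What is new

The statements are van Coevering's. The proofs below are new, and use none of the ingredients just listed.

For Theorem A we choose deformations invariant under the quaternion group. The preserved spinors then form a coordinate subspace of $\mathbb R^3$, which can be read off without computation.

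For Theorem B we write down the deformed cones. All of them carry a holomorphic involution that inverts the torus. One elementary lemma about these cones gives the Einstein metrics, the loss of the third spinor, and effectiveness.

Several ideas are borrowed. Harmonic Beltrami differentials give Einstein deformations by Koiso [Ko] and, in the Sasakian case, by [vC1]. Adding deformations from different Reeb fields is also from [vC1]. So is applying the implicit function theorem to invariant functions, done there with an antiholomorphic involution that reaches only real parameters. Automorphisms fixing no direction in a torus were used for Kähler–Einstein metrics in [BS] and [Sü]. We do not treat the supplementary results of [vC1] for general 3-Sasakian manifolds, such as its Corollary 4.

## 2. Background

We use basic Sasakian geometry and Hodge theory on Kähler orbifolds, as in [BG].

The cone $C=(\mathbb R_+\times M,\,dr^2+r^2g)$ has Levi-Civita connection $\nabla$ and parallel complex structures $J_1,J_2,J_3$, with $J_1J_2J_3=-1$. Put $E=r\partial_r$ and $\xi_a=J_aE$, so that
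$$\nabla E=\mathrm{Id},\qquad \nabla\xi_a=J_a .$$
The $\xi_a$ generate an isometric action of $\mathrm{Sp}(1)$ that rotates the $J_a$. The quotient of $M$ by any one $\xi_a$ is a copy of $Z$, which is Kähler–Einstein with constant $8$.

We quote four published results.

**(F1)** (Bär [Bä].) Killing spinors correspond to parallel spinors on the cone. Clifford multiplication by $X\in TM$ corresponds to multiplication by $X\cdot\partial_r$. The cone of a compact simply connected Sasaki–Einstein 7-manifold other than the round sphere has holonomy $\mathrm{SU}(4)$ or $\mathrm{Sp}(2)$. Accordingly, $(N_+,N_-)$ is $(2,0)$ or $(3,0)$.

**(F2)** (Wang [Wa].) Let $h$ be a TT tensor on $M$, that is, a symmetric, trace-free and divergence-free endomorphism field. It preserves a Killing spinor $\psi$ to first order if and only if
$$\sum_i e_i\cdot(\nabla^M_{e_i}h)X\cdot\psi=hX\cdot\psi\qquad\text{for all }X. \tag{1}$$
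If this holds for some $\psi\neq0$, then $h$ is an essential infinitesimal Einstein deformation.

**(F3)** (Bielawski [Bi, Theorem 6]; Boyer–Galicki–Mann–Rees [BGMR].) A simply connected toric $M$ is equivariantly isomorphic to the 3-Sasakian quotient of $S^{4n-1}$ by a subtorus $N\subset T^n$. This subtorus has dimension $n-2$ and acts freely on the zero set of its moment map. Moreover $b_2(M)=n-2$.

**(F4)** (Matsushima [Ma].) On a compact Kähler–Einstein orbifold with constant $8$, a real function $u$ with $g^{p\bar q}u_{p\bar q}+8u=0$ has $J$-invariant Hessian. The proof by integration by parts is the same as on a manifold.

## 3. Infinitesimal deformations

### The equation on the cone

Extend a symmetric endomorphism field $h$ of $TM$ to $C$ by requiring $hE=0$ and $\nabla_Eh=0$. Define
$$D(U,V)=(\nabla_Uh)V-(\nabla_Vh)U,\qquad A_X=\langle D(\cdot,\cdot),X\rangle .$$
Differentiating $hE=0$ gives $(\nabla_Uh)E=-hU$. Hence
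$$D(E,U)=hU,\qquad A_E=0. \tag{2}$$
For $X$ tangent to $M$, it follows that along $r=1$
$$A_X=\sum_i e_i\wedge(\nabla^M_{e_i}h)X-hX\wedge\partial_r .$$
If $h$ is TT, the wedge products may be replaced by Clifford products, because $\operatorname{div}h=0$. So (1) becomes
$$A_X\cdot\psi=0\qquad\text{for all }X. \tag{3}$$

Let $\mathcal K\cong\mathbb R^3$ be the space of real parallel spinors given by the $\mathrm{Sp}(2)$-structure. Identify complex spinors with $(0,*)$-forms for $J_a$, and let $\varpi$ be the corresponding holomorphic symplectic form. Then $\mathcal K\otimes\mathbb C$ has basis $1,\bar\varpi,\bar\varpi^2$. The field $\xi_a$ acts on it as a multiple of the Kähler form, so it fixes $\bar\varpi$ and rotates the plane spanned by $1$ and $\bar\varpi^2$.

Thus $\mathcal K$ is the adjoint representation of $\mathrm{Sp}(1)$. It has an orthonormal basis $\psi_1,\psi_2,\psi_3$, with $\psi_a$ fixed by $\xi_a$. The same description shows:

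> $(*)$ The algebra $\mathfrak{su}(4,J_a)$ annihilates $\psi_b$ for $b\ne a$. An element of it that also annihilates $\psi_a$ lies in $\mathfrak{sp}(2)$.

For a harmonic form $\beta\in\Omega^{0,1}(Z,T^{1,0})$, the sum $\beta+\bar\beta$ is a real endomorphism field on $Z$. Regard $Z$ as the quotient by $\xi_a$, and let $W_a$ be the space of horizontal lifts of these fields. Then $W_a\cong H^1(Z,\Theta_Z)$. Every $h\in W_a$ satisfies
$$hJ_a=-J_ah,\qquad hE=h\xi_a=0,\qquad \mathcal L_{\xi_a}h=0 .$$

**Lemma 1.** *Every $h\in W_a$ is TT and has $A_X\in\mathfrak{su}(4,J_a)$ for all $X$. Hence it preserves $\psi_b$ for $b\neq a$, and it is an essential infinitesimal Einstein deformation.*

*Proof.* Drop the index $a$. We first show that $h$ is symmetric, following Koiso. In a unitary frame on $Z$, harmonicity reads
$$\nabla_{\bar p}\beta_{\bar i\bar j}=\nabla_{\bar i}\beta_{\bar p\bar j},\qquad \nabla_p\beta_{\bar p\bar j}=0.$$
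Therefore
$$\nabla_p\nabla_{\bar p}\beta_{\bar i\bar j}=[\nabla_p,\nabla_{\bar i}]\beta_{\bar p\bar j}=8\beta_{\bar i\bar j}+R_{p\bar iq\bar j}\beta_{\bar p\bar q}.$$
The last term is symmetric in $i,j$. So the skew part $\alpha$ of $\beta$ satisfies $-\|\nabla^{0,1}\alpha\|^2=8\|\alpha\|^2$, and it vanishes. Since $h$ anticommutes with $J$, both $h$ and $hJ$ are symmetric and trace-free.

On the cone we have
$$(\nabla_Uh)E=-hU,\qquad(\nabla_Uh)\xi=-hJU,\qquad\nabla_\xi h=[J,h]=-2hJ. \tag{4}$$
The horizontal components of $\nabla h$ are those computed on $Z$. So the horizontal part of $\operatorname{div}h$ vanishes, because $\bar\partial^*\beta=0$. Its products with $E$ and $\xi$ are $-\operatorname{tr}h=0$ and $-\operatorname{tr}hJ=0$. Thus $h$ is TT.

Next, $D$ has type $(1,1)$. By (4) it takes horizontal values, and $D(\xi,JU)=hU=D(E,U)$. On horizontal vectors, its part of type $(0,2)+(2,0)$ is $\bar\partial\beta$ plus its conjugate, which is zero.

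Finally, $\sum_iD(e_i,Je_i)=-2J\operatorname{div}h=0$. Hence $A_X\in\mathfrak{su}(4,J)$. The last assertion follows from (3), $(*)$ and (F2). ∎

**Lemma 2.** *If $h\in W_a$ preserves $\psi_a$, then $h=0$.*

*Proof.* By Lemma 1 and $(*)$, every $A_X$ lies in $\mathfrak{sp}(2)$. So $D$ has type $(1,1)$ for each $J\in\{J_1,J_2,J_3\}$. Put $\xi=JE$. By (2),
$$-hJU=-D(E,JU)=D(\xi,U)=(\mathcal L_\xi h)U+JhU-\nabla_U(h\xi).$$
That is,
$$\mathcal L_\xi h=\nabla(h\xi)-(Jh+hJ).$$
The left side is symmetric and divergence-free on $M$, because $\xi$ is Killing. It is therefore $L^2$-orthogonal both to $\nabla(h\xi)$ and to the skew field $Jh+hJ$. Hence $\mathcal L_\xi h=0$.

So $h$ is $\mathrm{Sp}(1)$-invariant. It anticommutes with $J_a$, hence with each of $J_1,J_2,J_3$, hence with $J_1J_2J_3=-1$. Thus $h=0$. ∎

### Proof of Theorem A when $d>0$

Let $Q\subset\mathrm{Sp}(1)$ be the quaternion group generated by the elements $\tau_a=\exp(\frac\pi2\xi_a)$. The element $\tau_a$ fixes $J_a$ and $\psi_a$, and changes the signs of $J_b$ and $\psi_b$ for $b\ne a$. In particular, $Q$ acts on the three lines $\mathbb R\psi_a$ by three distinct characters.

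The group $Q$ preserves $W_1$, because it acts on the corresponding copy of $Z$ by holomorphic or antiholomorphic isometries. On $W_1$ the element $\tau_1$ acts trivially, and $\tau_2$ is an involution since $\tau_2^2=\tau_1^2$. Multiplication by $J_1$ interchanges the two eigenspaces of $\tau_2$. So the fixed space $W_1^Q$ has real dimension $d$. The same holds for $W_2^Q$ and $W_3^Q$.

Take $h=h_1+h_2+h_3$ with $h_a\in W_a^Q$. By Lemma 1 this is an essential infinitesimal Einstein deformation. The subspace of $\mathcal K$ that it preserves is $Q$-invariant, so it is spanned by some of the $\psi_a$. By Lemma 1, $h$ preserves $\psi_a$ exactly when $h_a$ does. By Lemma 2, this happens exactly when $h_a=0$. Therefore
$$\boxed{\ \{\psi\in\mathcal K:\ h\text{ preserves }\psi\}=\operatorname{span}\{\psi_a:\ h_a=0\}.\ }$$
Taking one, two or three of the $h_a$ nonzero gives the dimensions $2$, $1$ and $0$.

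There are no Killing spinors beyond those spanned by $\mathcal K$. Indeed, spherical space forms have no essential infinitesimal Einstein deformations, so (F1) applies to the universal cover of $M$. ∎

The assertion about toric manifolds is proved in Step 4 below.

## 4. The toric family

Until Step 5, assume that $M$ is simply connected. Put $n=k+2\geq3$.

### The cones

In (F3), the torus $T^n$ acts on $\mathbb C^n\times\mathbb C^n$ by $(e^{i\theta_j}z_j,e^{-i\theta_j}w_j)$. Let $T=T^n/N$, and let $v_1,\dots,v_n\in\mathfrak t$ be the images of the standard basis. The moment map equations say that the numbers $z_jw_j$, and also the numbers $m_j=|z_j|^2-|w_j|^2$, satisfy all linear relations among the $v_j$.

Any two of the $v_j$ are linearly independent. Otherwise these relations would have a solution $x\ne0$ with $x_i=x_j=0$. A circle in $N$ would then fix the point $z=w=\sqrt x$, contradicting freeness. So
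$$v_j=a_jv_1+b_jv_2,\qquad a_jb_j\ne0\qquad(3\le j\le n).$$

For small $t=(t_4,\dots,t_n)\in\mathbb C^{k-1}$, **and with $t_3=0$**, consider the equations
$$m_j=a_jm_1+b_jm_2,\qquad z_jw_j=a_jz_1w_1+e^{t_j}b_jz_2w_2\qquad(3\le j\le n). \tag{5}$$
Let $C_t$ be the quotient by $N$ of the set of nonzero solutions. Then $C_0=C$. The parameters move the $n-3$ cross-ratios of the points $[v_j]\in\mathbb{CP}^1$.

At $t=0$ the action of $N$ is free, so the equations are transverse. By compactness of the unit sphere, both properties persist for small $t$. Thus $C_t$ is a smooth Kähler quotient of the variety defined by the complex equations. It is a Kähler cone whose Reeb field $\xi$ generates multiplication by unit scalars.

The map
$$\iota(z,w)=(w,z)$$
preserves (5) and conjugates each element of $T^n$ to its inverse. So it induces a holomorphic isometry of **every** $C_t$, and it acts on $\mathfrak t$ by $-1$.

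Let $G$ be the compact group generated by $T$, the Reeb circle and $\iota$. By the equivariant Ehresmann theorem we identify each $C_t$ with $\mathbb R_+\times M$, compatibly with $r$, $G$ and dilations. From now on $J_t$ denotes the complex structure of $C_t$.

The functions $f_j=z_jw_j$ are holomorphic on $C_t$ and satisfy
$$f_j=a_jf_1+e^{t_j}b_jf_2\qquad(3\le j\le n). \tag{6}$$
For small $t$, equations (5) allow at most one pair $(z_j,w_j)$ to vanish at a point of $C_t$. Hence the zero set of the vector field $v_j$ is $S_j=\{z_j=w_j=0\}$. Under our identification, $S_j$ does not depend on $t$.

Call a function $F$ on $C_t$ *quadratic* if it is holomorphic, $T$-invariant and satisfies $EF=2F$.

**Lemma 3.**

*(a) The functions $f_1,f_2$ form a basis of the quadratic functions. A quadratic function vanishing on $S_j$ is a multiple of $f_j$.*

*(b) A $G$-invariant real holomorphic vector field $V$ that commutes with $E$ is a constant combination of $E$ and $\xi$.*

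*Proof.* The map $f=(f_1,\dots,f_n)$ takes values in the plane $P_t\subset\mathbb C^n$ defined by (6). Over $P_t\setminus0$ it has the multivalued section
$$s(x)=[\sqrt x,\sqrt x\,],$$
with square roots taken coordinatewise. Its branches differ by elements of $T$, and its image is fixed pointwise by $\iota$.

Where all $x_j\neq0$, the branches of $s$ are holomorphic and $T$ acts freely at $s(x)$. The $T$-orbits are isotropic, so $v_1,v_2,J_tv_1,J_tv_2$ form a basis of $\ker df$ at such a point. The flows of these four fields sweep out an open set from the image of $s$. Consequently, a $T$-invariant holomorphic function or vector field that vanishes along $s$ vanishes identically.

(a) Let $F$ be quadratic. Then $F\circ s$, extended by $0$ at the origin, is single-valued and continuous on $P_t$. It is holomorphic off the lines $x_j=0$, hence entire. It is homogeneous of degree one, hence a linear form $\ell$. By the previous paragraph, $F=\ell\circ f$. The section $s$ also shows that $f_1,f_2$ are independent. If $F$ vanishes on $S_j$, then $\ell$ vanishes on the line $x_j=0$, so $F$ is a multiple of $f_j$.

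(b) The field $V$ commutes with $v_j$, so it is tangent to $S_j$. By (a), $Vf_j=c_jf_j$ for constants $c_j$. Applying $V$ to (6) gives $c_j=c_1=c_2$. After subtracting a combination of $E$ and $\xi$, we may assume $Vf=0$.

At a generic point $s(x)$ the vector $V$ now lies in $\ker df$, on which $\iota$ acts by $-1$. But $V$ is $\iota$-invariant. So $V$ vanishes along $s$, and hence everywhere. ∎

### Step 1. The Einstein metrics

The cones $C_t$ induce $G$-invariant Kähler structures on the fixed orbifold $Z$. Their Kähler forms are $\omega_t=\frac12d\eta_t$, where $\eta_t$ is the contact form. Let $\rho_t$ be the Ricci form.

The class $[\omega_t]$ is constant because $\eta_t-\eta_0$ is basic. The class $[\rho_t]=2\pi c_1$ is also constant, and $\rho_0=8\omega_0$. By the $\partial\bar\partial$-lemma,
$$\rho_t-8\omega_t=i\partial_t\bar\partial_tH_t$$
for a unique $H_t$ of mean zero. It is $G$-invariant and smooth in $t$, and $H_0=0$. The form $\omega_t+i\partial_t\bar\partial_t\varphi$ is Kähler–Einstein if $\varphi$ is small and
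$$\log\frac{(\omega_t+i\partial_t\bar\partial_t\varphi)^3}{\omega_t^3}+8\varphi=H_t. \tag{7}$$
The linearization in $\varphi$ at $(t,\varphi)=(0,0)$ is the self-adjoint elliptic operator
$$Lu=g^{p\bar q}u_{p\bar q}+8u .$$

Suppose that $u$ is $G$-invariant and $Lu=0$. On $C_0$ put
$$V=\operatorname{grad}(r^2u)=2uE+\operatorname{grad}^Mu .$$
This field is $G$-invariant and commutes with $E$, so $\nabla_EV=V$ and $\nabla_\xi V=J_0V$. The horizontal block of the symmetric endomorphism $\nabla V$ is $\operatorname{Hess}^Zu+2u\,\mathrm{Id}$, which commutes with $J_0$ by (F4). Hence $\nabla V$ commutes with $J_0$, that is, $V$ is holomorphic. By Lemma 3(b), $u$ is constant, and then $Lu=0$ gives $u=0$.

Thus $L:C^{2,\alpha}(Z)^G\to C^{0,\alpha}(Z)^G$ is invertible. The implicit function theorem and elliptic regularity give a smooth family of $G$-invariant solutions $\varphi_t$ of (7), with $\varphi_0=0$.

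Put $r_t=re^{\varphi_t}$. Then $\frac i2\partial_t\bar\partial_t r_t^2$ is a Kähler cone metric on $C_t$ with transverse Kähler form $\omega_t+i\partial_t\bar\partial_t\varphi_t$. Its link is therefore Sasaki–Einstein. We now use $r_t$ as the radial coordinate, identifying the link with $M$ along rays. This gives $G$-invariant Sasaki–Einstein metrics $g_t$ on $M$, with $g_0=g$. Their volume is constant because the Reeb field and the transverse Kähler class are fixed.

### Step 2. The third spinor disappears

Since $b_2(M)>0$, the manifold $M$ is not a sphere. By (F1), it suffices to show that holonomy $\mathrm{Sp}(2)$ forces $t=0$.

In that case the parallel $(2,0)$-forms on $C_t$ form a line, spanned by a holomorphic symplectic form $\varpi$. The group $G$ acts on this line by a character. The character is trivial on $T$, because $T$ is connected and $\iota$ inverts it. Also $\mathcal L_E\varpi=2\varpi$, because $\varpi$ is parallel.

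It follows that $\mu_j=\varpi(E,v_j)$ is quadratic. It is nonzero, since $d\mu_j=-2\varpi(v_j,\cdot)$, and it vanishes on $S_j$. By Lemma 3(a), $\mu_j=c_jf_j$ with $c_j\ne0$. The relation $v_j=a_jv_1+b_jv_2$ gives
$$c_jf_j=a_jc_1f_1+b_jc_2f_2 .$$
Comparing with (6), we find $c_j=c_1$ and $e^{t_j}=c_2/c_1$ for all $j\ge3$. Since $t_3=0$ and $t$ is small, $t=0$.

### Step 3. Effectiveness

Fix $t$, write $J=J_t$, and let a dot denote the derivative in a direction $\dot t$.

**Claim.** *If $\dot J=\mathcal L_YJ$ for a vector field $Y$ on the cone commuting with $E$, then $\dot t=0$.*

By averaging, we may assume that $Y$ is $G$-invariant. It is then tangent to each $S_j$. Differentiate the equation $df_j\circ J=i\,df_j$ in the parameter, take its Lie derivative along $Y$, and subtract. This shows that $F_j=\dot f_j-Yf_j$ is holomorphic. It is quadratic and vanishes on $S_j$, so $F_j=c_jf_j$ by Lemma 3(a).

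Differentiating (6) in the same way gives
$$c_jf_j=a_jc_1f_1+e^{t_j}b_j(c_2+\dot t_j)f_2 .$$
Hence $\dot t_j=c_1-c_2$ for all $j\ge3$. Since $\dot t_3=0$, the claim follows.

Now suppose that $\dot g=\mathcal L_Yg_t$ on $M$. Average $Y$ over $G$ and extend it to the cone so that it commutes with $E$. The complex structure $J=\nabla\xi$ is determined by the metric and the fixed field $\xi$, and $[Y,\xi]=0$. Therefore $\dot J=\mathcal L_YJ$, and the claim gives $\dot t=0$.

### Step 4. The inequality $d\ge k-1$

This step is needed only for the last sentence of Theorem A. Suppose that the Kodaira–Spencer class of $\dot t$ in $H^1(Z,\Theta_Z)$ vanishes at $t=0$. Then the variation of the complex structure of $Z$ is its Lie derivative along some vector field. Let $Y$ be the horizontal lift of that field.

The tensor $\dot J-\mathcal L_YJ$ is invariant under $E$ and $\xi$, annihilates them, and takes values in their span. As a $T^{1,0}$-valued $(0,1)$-form it is $\bar\partial$-closed, by integrability of the $J_t$. So it equals $\alpha\otimes E^{1,0}$ for a $\bar\partial$-closed $(0,1)$-form $\alpha$ on $Z$.

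Since $Z$ has positive Ricci curvature, Bochner's theorem gives $\alpha=\bar\partial u$. Then $\alpha\otimes E^{1,0}=\bar\partial(uE^{1,0})$ is itself a Lie derivative of $J$ along a field commuting with $E$. By the claim, $\dot t=0$. So the Kodaira–Spencer map is injective, and $d\ge k-1$.

### Step 5. The fundamental group

In general $M=\widetilde M/\Gamma$ with $\Gamma$ finite, by Myers' theorem. The torus action lifts to an effective action of a 2-torus $T$ on $\widetilde M$ that commutes with $\Gamma$. Apply (F3) to $\widetilde M$. We show that $\Gamma\subset T$.

Each $\gamma\in\Gamma$ preserves the functions $\langle\xi_a,v_j\rangle$. Up to constant factors these are $m_j$ and the real and imaginary parts of $z_jw_j$, so they separate $T$-orbits. Choose a point $p$ where $T$ acts freely, and $\theta\in T$ with $\gamma p=\theta p$.

The isometry $\theta^{-1}\gamma$ fixes $p$. It also fixes $v_1,v_2$ and their images under the three complex structures. These eight vectors form a basis of the tangent space of the cone, because the orbit is isotropic for all three Kähler forms. Hence $\gamma=\theta$.

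Since $T$ is connected, $b_2(M)=b_2(\widetilde M)$. The metrics $g_t$ are $T$-invariant, so they descend to $M$. The character argument of Step 2 shows that $T$ preserves their parallel $(4,0)$-forms. So the $\mathrm{SU}(4)$-structures descend too, and by continuity they induce the original spin structure. Both Killing spinors therefore descend.

Any further Killing spinor, 3-Sasakian structure, or trivializing vector field on $M$ would lift to $\widetilde M$. Thus Steps 2–4 hold for $M$. This completes the proofs of Theorems A and B. ∎
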